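\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{o_{\Pr}}
\newcommand{\Op}{O_{\Pr}}
\newcommand{\tc}{\theta^\circ}
\newcommand{\te}{\hat\theta}

\title{Necessary and Sufficient Conditions for\\ Time-Uniform Inference on Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

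\begin{document}
\maketitle

\begin{abstract}
The gradient flow of an empirical risk is known to satisfy a central limit theorem uniformly over the whole time axis when the individual gradients are Lipschitz and the population Hessian is eventually positive definite. We relax each requirement and identify what is necessary. At a nondegenerate minimizer, the theorem holds for nonsmooth losses, including quantile regression, when the gradient envelope has a finite $L^2\log\log L$ moment. This moment condition is optimal. At a singular minimizer of a smooth loss, the theorem holds when the \emph{empirical} risk satisfies a local Polyak--\L{}ojasiewicz inequality. For analytic losses and almost every initial point, this inequality is also necessary, provided that the population flow converges exponentially or the loss satisfies a variance lower bound. In the latter case, the theorem holds exactly when the model is locally a regular model with redundant parameters. When it fails for a generic exponentially convergent flow, we determine the exact time horizon on which the Gaussian approximation survives.
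\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

An estimator computed by gradient descent is often read off at a time that depends on the data and grows with the sample size. Inference for it therefore calls for a limit theorem that covers all times at once. On bounded time intervals, functional central limit theorems are available for integral curves of estimated vector fields \citep{KSC}, for gradient lines of a density \citep{AQ}, and for kernel gradient flow and boosting \citep{DD}.

The infinite horizon was reached by \citet[Theorem~2]{LG}. Writing $\te$ and $\tc$ for the empirical and population gradient flows, they proved that $n^{1/2}(\te-\tc)$ converges weakly to a Gaussian process in the supremum norm on $[0,\infty)$. Besides two high-level bounds on the linearization error, they assume that
\begin{enumerate}
\item[(L1)] $\tc$ converges exponentially;
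\item[(L2)] the individual gradients are square integrable and locally Lipschitz in the parameter, with a square-integrable constant;
\item[(L3)] the population Hessian is locally Lipschitz;
\item[(L4)] the population Hessian is eventually uniformly positive definite along $\tc$.
\end{enumerate}
Their sequel \citep{LG2} treats discrete iterations for high-dimensional linear estimating equations, and reaches an unbounded horizon under a contraction condition.

Condition (L2) excludes quantile regression, whose gradients jump. Condition (L4) excludes models with a continuum of equivalent minimizers, such as matrix factorizations. In optimization, the usual substitute for (L4) is a Polyak--\L{}ojasiewicz inequality, which for smooth functions amounts to nondegeneracy transversal to a manifold of minimizers \citep{Feehan,RB}. It is natural to expect that this inequality for the population risk would suffice here. It does not, even if every individual loss is constant on that manifold (Example~\ref{ex:davies}). Over an infinite horizon, sampling effects of every order have time to act.

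\subsection{Our contributions}

\begin{itemize}
\item In Section~\ref{sec:clt}, we prove the \textbf{time-uniform central limit theorem for nonsmooth losses and for singular Hessians} (Theorem~\ref{thm:suff}). Its first part contains the theorem of \citet{LG}. It removes (L3) and both high-level bounds, and replaces (L2) by a first-moment condition of the type used by \citet{Huber}, together with a very weak continuity condition at the limit point. The latter follows from an $L^2\log\log L$ moment, and no weaker moment suffices (Proposition~\ref{prop:sharp}). The second part replaces (L1) and (L4) by a Polyak--\L{}ojasiewicz inequality for the empirical risk.

\item In Section~\ref{sec:nec}, we prove a \textbf{converse for analytic losses} (Theorem~\ref{thm:iff}). For almost every initial point satisfying (L1), the empirical inequality is necessary, even for time-uniform consistency. Under a variance lower bound, (L1) is necessary as well. The theorem then holds if and only if the information matrix has locally constant rank, equal to the number of positive eigenvalues of the limiting Hessian. We also find the \textbf{exact horizon} when (L1) holds and the theorem fails: there is an integer $j\ge1$ such that weak convergence on $[0,T_n]$, with $T_n\to\infty$, holds if and only if $T_n=o(n^{(j-1)/2})$ (Theorem~\ref{thm:horizon}).

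\item In Section~\ref{sec:inf}, we deduce \textbf{simultaneous confidence bands} over $[0,\infty)$ that require no estimate of the Hessian or of its rank.
\end{itemize}

Several of our tools are classical. Constant-rank conditions go back to work on identification and overparametrized estimation \citep{Rothenberg,Shapiro}, and our analytic setting is that of singular learning theory \citep{Watanabe}. The iterated logarithm reflects a threshold familiar from the central limit theorem in $c_0$ \citep{Paulauskas,AGOZ}. We use the Lyapunov--Perron method, Lyapunov--Schmidt reduction as in \citet{AS}, and Dirichlet quotients as in \citet{FS}. Our null-set argument is related to the avoidance of saddle points \citep{Lee}. The sensitivity functions and the continuity argument in Section~\ref{sec:lin} follow \citet{LG}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean and operator norms, $\B(\theta,r)$ for a closed ball, and $\nu_+(A)$ for the number of positive eigenvalues of a symmetric matrix $A$. For a path $w$, put
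\[
\|w\|_T=\sup_{0\le t\le T}|w(t)|,\qquad \|w\|_\infty=\sup_{t\ge0}|w(t)|,\qquad [w]_\gamma=\sup_{t\ge0}e^{\gamma t}|w(t)|.
\]
For a function $f$ of one observation, $\bar f=f-Pf$ and $\|f\|_{L^2}^2=P|f|^2$. The empirical measure is $P_n$, and $\G_n=n^{1/2}(P_n-P)$. Weak convergence of paths refers to the supremum norm, and probabilities are outer probabilities where necessary \citep{vVW}. ``With high probability'' means with probability tending to one. The constants $c,C>0$ do not depend on $n$ and may change between occurrences.

\section{Problem setup}

The data $Z_1,\dots,Z_n$ are independent with law $P$, and the dimension $d$ is fixed. Let $m_\theta(z)$, $\theta\in\R^d$, be a loss with a jointly measurable (sub)gradient $\psi_\theta(z)$. Put
\[
M(\theta)=Pm_\theta,\qquad M_n(\theta)=P_nm_\theta,\qquad \Psi(\theta)=P\psi_\theta,\qquad \Psi_n(\theta)=P_n\psi_\theta.
\]
Both flows start at a fixed point $\theta_0$. The population flow solves $\dot\theta^\circ=-\Psi(\tc)$. Since $\Psi_n$ may be discontinuous, we let $\te$ be any maximal locally absolutely continuous solution of
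\begin{equation}\label{eq:flow}
-\frac{\mathrm d}{\mathrm dt}\te(t)\in\bigcap_{\epsilon>0}\overline{\operatorname{conv}}\ \Psi_n\big(\B(\te(t),\epsilon)\big)\quad\text{for almost every }t.
\end{equation}
Solutions exist and can be continued wherever $\Psi_n$ is locally bounded \citep{AC}. They include classical solutions and the subgradient flows of weakly convex risks. We do not need uniqueness. A supremum involving times at which $\te$ is undefined is set to $+\infty$.

\begin{assumption}\label{asm:basic}
The flow $\tc(t)$ has a limit $\theta_*$. The compact set $\Gamma=\tc([0,\infty))\cup\{\theta_*\}$ has a bounded open neighborhood $\Theta$ on which $M$ is $C^2$ with gradient $\Psi$. The envelope $F=\sup_{\theta\in\Theta}|\psi_\theta|$ belongs to $L^2(P)$, and
\begin{equation}\label{eq:huber}
P\omega_{\theta,\delta}\le C\delta\quad(\theta\in\Theta,\ \delta>0),\qquad\text{where}\quad \omega_{\theta,\delta}=\sup_{\theta'\in\Theta\cap\B(\theta,\delta)}|\psi_{\theta'}-\psi_\theta|.
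\end{equation}
\end{assumption}

We write $H=\nabla^2M$ and $H_*=H(\theta_*)$. As the limit of a trajectory, $\theta_*$ satisfies $\Psi(\theta_*)=0$. Condition \eqref{eq:huber} clearly holds for Lipschitz gradients with an integrable constant. It is also automatic for weakly convex losses.

\begin{proposition}\label{prop:verify}
\textup{(i)} Suppose that $M\in C^2(\R^d)$, and that for every ball there is $\rho\in L^1(P)$ such that $m_\theta(z)+\rho(z)|\theta|^2/2$ is convex on that ball, with subgradient $\psi_\theta(z)+\rho(z)\theta$. Then \eqref{eq:huber} holds for every bounded $\Theta$.

\textup{(ii)} Under Assumption~\ref{asm:basic},
$P\omega_{\theta,\delta}^2\le C\delta^{1/2}+4P\big(F^2\1\{2F>\delta^{-1/2}\}\big)$ for all $\theta\in\Theta$.
\end{proposition}

\section{Time-uniform central limit theorem}\label{sec:clt}

\subsection{Linearization on finite horizons}\label{sec:lin}

Let $\Pi(t,s)$ solve $\partial_t\Pi(t,s)=-H(\tc(t))\Pi(t,s)$ with $\Pi(s,s)=I$. The sensitivity functions are
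\begin{equation}\label{eq:Phi}
\Phi_t=\int_0^t\Pi(t,s)\psi_{\tc(s)}\dd s,\qquad\text{so that}\qquad \partial_t\Phi_t=-H(\tc(t))\Phi_t+\psi_{\tc(t)}.
\end{equation}
Define
\[
W_n=n^{1/2}(\te-\tc),\qquad L_n(t)=-\G_n\Phi_t.
\]
We say that the \emph{uniform CLT} holds if $\|W_n-L_n\|_\infty=\op(1)$ and $L_n$ converges weakly on $[0,\infty)$ to a tight centered Gaussian process $W$. Then $W_n$ also converges to $W$, whose covariance function is $\Cov_P(\Phi_s,\Phi_t)$.

The linearization error is controlled by
\[
\eta_{n,K}(\theta)=\sup_{|h|\le K}\big|\G_n(\psi_{\theta+n^{-1/2}h}-\psi_\theta)\big|.
\]

\begin{lemma}\label{lem:lin}
Let Assumption~\ref{asm:basic} hold.

\textup{(i)} Given $K>0$ and $\epsilon\in(0,1]$, there is an integer $J$ such that, for large $n$ and all $\theta\in\Gamma$,
\begin{equation}\label{eq:net}
\eta_{n,K}(\theta)\le C\epsilon+\sum_{i=1}^J|\G_nf_{i,\theta}|.
\end{equation}
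Here $C$ does not depend on $\epsilon$, and the functions $f_{i,\theta}$, which depend on $n$, are bounded pointwise by the diameter of $\{\psi_{\theta'}:|\theta'-\theta|\le(K+1)n^{-1/2}\}$. Moreover, $\sup_{\theta\in\Gamma}\E\eta_{n,K}(\theta)\to0$.

\textup{(ii)} Let $T\in(0,\infty]$. Suppose that $\sup_{t<T}\int_0^t|\Pi(t,s)|\dd s<\infty$, that $\|L_n\|_T=\Op(1)$, and that
\begin{equation}\label{eq:rem}
\sup_{t<T}\int_0^t|\Pi(t,s)|\,\eta_{n,K}(\tc(s))\dd s=\op(1)\quad\text{for every }K.
\end{equation}
Then $\|W_n-L_n\|_T=\op(1)$.
\end{lemma}

\begin{proposition}\label{prop:finite}
Under Assumption~\ref{asm:basic}, for every $T<\infty$, we have $\|W_n-L_n\|_T=\op(1)$, and $L_n$ converges weakly in $C([0,T];\R^d)$ to a centered Gaussian process.
\end{proposition}

We record two consequences. First, by the partition criterion for tightness \citep[Theorem~18.14]{vdV}, $L_n$ converges weakly on $[0,\infty)$ as soon as
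\begin{equation}\label{eq:tail}
\lim_{T\to\infty}\limsup_{n\to\infty}\Pr\Big\{\sup_{t\ge T}|L_n(t)-L_n(T)|>\epsilon\Big\}=0\quad\text{for all }\epsilon>0.
\end{equation}
In that case the paths of the limit converge at infinity. If $W_n$ also satisfies \eqref{eq:tail}, the uniform CLT follows. Second, a centered Gaussian vector that lies in $\B(0,K)$ with probability at least $1/2$ has second moment at most $CK^2$. By the portmanteau theorem, for all $s,t\ge0$,
\begin{equation}\label{eq:port}
\limsup_{n\to\infty}\Pr\{|W_n(t)-W_n(s)|\le K\}\ge\tfrac12\quad\Longrightarrow\quad\|\bar\Phi_t-\bar\Phi_s\|_{L^2}\le CK,
\end{equation}
where $C$ depends only on $d$.

\subsection{Main results}

Our substitute for a positive definite Hessian is the following condition. There are $\mu>0$ and a ball $B$ centered at $\theta_*$ such that, with high probability,
\begin{equation}\label{eq:PL}\tag{PL}
|\Psi_n(\theta)|^2\ge2\mu\Big\{M_n(\theta)-\min_BM_n\Big\}\quad\text{for all }\theta\in B.
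\end{equation}
The condition passes to smaller balls.

\begin{theorem}[Sufficient conditions]\label{thm:suff}
Under Assumption~\ref{asm:basic}, the uniform CLT holds in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] The matrix $H_*$ is positive definite, and
\begin{equation}\label{eq:loglog}
P\omega_{\theta_*,\delta}^2=o\big(1/\log\log(1/\delta)\big)\quad\text{as }\delta\to0.
\end{equation}
\item[\textup{(b)}] Condition \eqref{eq:PL} holds. In a neighborhood of $\theta_*$, the Hessian $H$ is Lipschitz, $\psi_\theta=\nabla m_\theta$, and $|\psi_\theta-\psi_{\theta'}|\le\dot\psi\,|\theta-\theta'|$ for some $\dot\psi\in L^2(P)$.
\end{enumerate}
\end{theorem}

Conditions (L1)--(L4) imply Assumption~\ref{asm:basic} and (a), with $P\omega_{\theta_*,\delta}^2=O(\delta^2)$. By Proposition~\ref{prop:verify}(ii), condition \eqref{eq:loglog} also holds whenever
\begin{equation}\label{eq:moment}
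P\{F^2\log\log(3+F)\}<\infty.
\end{equation}

\begin{example}[Quantile regression]
Let $m_\theta(x,y)=\rho_\tau(y-x^\top\theta)-\rho_\tau(y)$, where $\rho_\tau(u)=u(\tau-\1\{u<0\})$. Suppose that $\E\{|X|^2\log\log(3+|X|)\}<\infty$, and that the conditional density $p(y\mid x)$ is bounded and continuous in $y$. Then $F\le|X|$, and $H(\theta)=\E\{p(X^\top\theta\mid X)XX^\top\}$ is continuous. If $M$ has a minimizer with positive definite Hessian, every population trajectory converges to it by convexity. Proposition~\ref{prop:verify} and Theorem~\ref{thm:suff}(a) give the uniform CLT for every $\theta_0$.
\end{example}

Second moments suffice on every finite horizon. On the infinite horizon, the extra factor in \eqref{eq:moment} cannot be reduced, even for smooth and strongly convex losses.

\begin{proposition}[The moment condition is optimal]\label{prop:sharp}
Let $g:[0,\infty)\to[1,\infty)$ be nondecreasing with $g(u)=o(\log\log u)$. There are a law $P$, a loss on $\R^2$ and an initial point with the following properties. Each $m_\cdot(z)$ and the risk $M$ are $C^\infty$ and $1$-strongly convex, Assumption~\ref{asm:basic} holds, and $P\{F^2g(F)\}<\infty$, but $\|W_n\|_\infty\to\infty$ in probability.
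\end{proposition}

\section{Necessary conditions and exact horizons}\label{sec:nec}

\begin{assumption}\label{asm:analytic}
Every point of $\R^d$ has a neighborhood in $\mathbb C^d$ to which all the functions $\theta\mapsto m_\theta(z)$ extend holomorphically, with an envelope in $L^2(P)$.
\end{assumption}

This covers, for instance, losses that are polynomials of bounded degree in $\theta$ with square-integrable coefficients. The risk $M$ is then analytic, and we use two results of \L{}ojasiewicz \citep[see][]{HJ}. Every bounded population trajectory has finite length, and hence a limit $\theta_*$. Near that limit,
\begin{equation}\label{eq:loj}
|\Psi(\theta)|\ge c\,|M(\theta)-M(\theta_*)|^\alpha\quad\text{for some }\alpha\in[1/2,1).
\end{equation}
By Cauchy's estimates, every bounded trajectory also satisfies Assumption~\ref{asm:basic} and the Lipschitz conditions in Theorem~\ref{thm:suff}(b).

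\subsection{Expansion of the profile risk}

Let $\mathcal C_k$ be the set of critical points $p$ of $M$ with $\nu_+(H(p))=k$. Fix $p\in\mathcal C_k$. Choose orthonormal coordinates $\theta=(x,y)\in\R^k\times\R^{d-k}$ with origin at $p$, where $x$ runs along the positive eigenspace of $H(p)$.

Take a small complex ball around $p$. Let $\HH$ be the real separable Hilbert space of holomorphic square-integrable functions on this ball that are real at real points. Its norm dominates every $C^r$ norm on smaller balls, and $m_\cdot(Z_1)$ is a square-integrable random element of $\HH$. Let $\HH_0$ be the smallest closed subspace containing $m_\cdot(Z_1)-M$ almost surely. Then $M_n-M\in\HH_0$ almost surely. By the central limit theorem in Hilbert space \citep{LT}, $n^{1/2}(M_n-M)$ converges weakly to a Gaussian element whose support is $\HH_0$.

\begin{lemma}\label{lem:chart}
There are $\epsilon,\lambda>0$ and a product $U_p=\mathcal X\times\mathcal Y$ of open balls centered at the origin such that the following holds for $\|f\|_{\HH}<\epsilon$. We have $\partial_x^2(M+f)\succeq\lambda I$ on $U_p$, and for $y\in\mathcal Y$ the function $(M+f)(\cdot,y)$ has a unique minimizer $\xi(f,y)\in\mathcal X$. Both $\xi$ and the profile risk
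\[
V(f,y)=(M+f)(\xi(f,y),y)
\]
are analytic. Moreover,
\begin{equation}\label{eq:expand}
\nabla_yV(f,y)=\sum_{i\ge0}D_i(f,y),\qquad \|D_i(f,\cdot)\|_{C^2(\mathcal Y)}\le C(\|f\|_{\HH}/\epsilon)^i,
\end{equation}
where $D_i$ is jointly analytic and is a homogeneous polynomial of degree $i$ in $f$.
\end{lemma}

The \emph{order} of the chart $U_p$ is the least $j$ for which $D_j$ does not vanish identically on $\HH_0\times\mathcal Y$. If there is no such $j$, in particular if $k=d$, the order is $\infty$. A chart of finite order $j\ge1$ contains a manifold of local minimizers of $M$, along which the empirical profile risk has a slope of size $n^{-j/2}$. The next result shows that almost every exponentially convergent trajectory ends at a point where this leading term is present.

\begin{proposition}\label{prop:generic}
Under Assumption~\ref{asm:analytic}, there is a Lebesgue null set $\mathcal N\subset\R^d$ with the following property. If $\theta_0\notin\mathcal N$ and $\tc$ converges exponentially to $\theta_*\in\mathcal C_k$, then $\theta_*=(x_*,y_*)$ lies in a chart $U_p$, $p\in\mathcal C_k$, whose order $j$ satisfies
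\[
j=\infty,\qquad\text{or}\qquad 1\le j<\infty\ \text{ and }\ D_j(\cdot,y_*)\not\equiv0\text{ on }\HH_0.
\]
\end{proposition}

To dispense with exponential convergence as a hypothesis, we use the variance lower bound
\begin{equation}\label{eq:N}\tag{V}
\Var_P(m_\theta-m_{\theta_*})\ge c\,\{M(\theta)-M(\theta_*)\}\quad\text{for all }\theta\text{ near }\theta_*.
\end{equation}
Let $\mathcal I(\theta)=P\psi_\theta\psi_\theta^\top$ be the information matrix. By Taylor expansion, \eqref{eq:N} holds if $\mathcal I(\theta_*)$ is nonsingular. It also holds for the loss $(Y-f_\theta(X))^2/2$, however the regression function is parametrized, if $f_{\theta_*}(X)=\E(Y\mid X)$ and $\Var(Y\mid X)\ge\sigma^2>0$. In that case, conditioning on $X$ gives \eqref{eq:N} with $c=2\sigma^2$.

\begin{proposition}\label{prop:exp}
Suppose that Assumption~\ref{asm:analytic} holds, that $\tc$ is bounded, and that \eqref{eq:N} holds at its limit. If $\sup_t\|\bar\Phi_t\|_{L^2}<\infty$, then $\tc$ converges exponentially.
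\end{proposition}

\subsection{Main results}

\begin{theorem}[Characterization]\label{thm:iff}
Let Assumption~\ref{asm:analytic} hold, and let $\theta_0\notin\mathcal N$ have a bounded population trajectory with limit $\theta_*$. Consider the following statements.
\begin{enumerate}
\item[\textup{(i)}] The uniform CLT holds.
\item[\textup{(ii)}] $\|\te-\tc\|_\infty=\Op(n^{-1/2})$.
\item[\textup{(iii)}] Condition \eqref{eq:PL} holds.
\item[\textup{(iv)}] There are an analytic submersion $\phi$ from a neighborhood of $\theta_*$ to some $\R^k$ and a loss $\ell_\beta$ such that, almost surely, $m_\theta=\ell_{\phi(\theta)}$ on that neighborhood, and $\beta\mapsto P\ell_\beta$ has a positive definite Hessian at $\phi(\theta_*)$.
\item[\textup{(v)}] $\operatorname{rank}\mathcal I(\theta)=\nu_+(H_*)$ for all $\theta$ in a neighborhood of $\theta_*$.
\end{enumerate}
If $\tc$ converges exponentially, then \textup{(i)--(iii)} are equivalent to each other and to $\|\te-\tc\|_\infty=\op(1)$. If \eqref{eq:N} holds, then \textup{(i)--(v)} are equivalent, and they imply that $\tc$ converges exponentially.
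\end{theorem}

The proof shows that (v)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii) for every bounded trajectory, with no exceptional set and no additional hypothesis.

\begin{theorem}[Exact horizon]\label{thm:horizon}
Let Assumption~\ref{asm:analytic} hold and let $\theta_0\notin\mathcal N$. Suppose that $\tc$ converges exponentially and that \eqref{eq:PL} fails. Then the order $j\ge1$ in Proposition~\ref{prop:generic} is finite. For every deterministic sequence $T_n\to\infty$, the stopped process $W_n(\cdot\wedge T_n)$ converges weakly to a tight limit if and only if
\[
T_n=o\big(n^{(j-1)/2}\big).
\]
In that case $\|W_n-L_n\|_{T_n}=\op(1)$, and the limit is centered Gaussian with covariance $\Cov_P(\Phi_s,\Phi_t)$.
\end{theorem}

For $j=1$, no diverging horizon is admissible. Every order occurs. With $Z_1$ uniform on $\{-1,1\}$, the loss $x^2/2+zy$ has order one. For $j\ge2$, the loss $(x-z)^2/2+x^jy$ has order $j$ near the origin, because $\partial_yV=\xi^j$ on $\HH_0\times\mathcal Y$.

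\begin{example}[Matrix factorization]
Let $m_{(A,B)}=\ell_{AB^\top}$, where $A$ and $B$ have $r$ columns and $\ell$ satisfies Assumption~\ref{asm:analytic}. Suppose that the population flow converges to $(A_*,B_*)$, where $A_*B_*^\top$ has rank $r$ and is a critical point of $P\ell$ with positive definite Hessian. Then $H_*$ has a kernel of dimension $r^2$, so (L4) fails. However, the product map is locally a submersion onto the manifold of matrices of rank $r$. Thus (iv) holds, and so does the uniform CLT for the factors themselves.
\end{example}

\begin{example}[A parameter that disappears at the optimum]\label{ex:davies}
Let $X_1,X_2,Y$ be independent standard normal variables, and let $m_{(x,y)}=\{Y-x(X_1+yX_2)\}^2/2$. As in the testing problems of \citet{Davies}, $y$ has no effect when $x=0$. The risk $M=\{1+x^2(1+y^2)\}/2$ satisfies a Polyak--\L{}ojasiewicz inequality, (L1)--(L3) hold, and each loss is constant on the line of minimizers. Yet
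\[
\min_xM_n(x,y)=\frac{P_nY^2}2-\frac{\{P_nY(X_1+yX_2)\}^2}{2P_n(X_1+yX_2)^2}
\]
depends on $y$ at second order in $P_n-P$. For almost every $\theta_0$, the Gaussian approximation therefore holds exactly on horizons $T_n=o(n^{1/2})$, and $\te$ is not uniformly consistent on $[0,\infty)$. Statement (v) detects this: $\mathcal I$ has rank one on the line and rank two off it.
\end{example}

\begin{example}[The hypotheses of Theorem~\ref{thm:iff} are needed]\label{ex:needed}
Let $m_{(x,y)}(z)=(x-z)^2/2-g(y)$, with $Z_1$ uniform on $\{-1,1\}$ and $g\ge0$ smooth. If $g(y_0)=0$, neither flow moves in the $y$ direction. The uniform CLT, (L1) and \eqref{eq:N} then hold. But \eqref{eq:PL} forces $\theta_*$ to be a local minimizer of $M$, so it fails unless $g$ vanishes near $y_0$. Taking $g(y)=y^2$ shows that an exceptional set is needed. Taking a $C^\infty$ function $g$ whose zero set is nowhere dense and has positive measure shows that analyticity cannot be replaced by smoothness.

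Next, let $m_\theta(z)=z\theta^4/4$, with $Z_1$ uniform on $\{1/2,3/2\}$. Then $\tc(t)=\theta_0(1+2\theta_0^2t)^{-1/2}$ and $\te(t)=\tc(tn^{-1}\sum_iZ_i)$. Since $t\dot\theta^\circ(t)$ and $t^2\ddot\theta^\circ(t)$ are bounded, Taylor's formula gives the uniform CLT for every $\theta_0$, although \eqref{eq:PL} fails. Hence exponential convergence and \eqref{eq:N} cannot both be dropped.
\end{example}

\section{Simultaneous inference}\label{sec:inf}

Uniform linearity allows the band to be calibrated by half-sampling, a form of the weighted bootstrap \citep{PW}. Keep each observation independently with probability $1/2$, and let $\te^\dagger$ be the flow computed from the retained observations. Let $\hat q$ be the conditional $(1-\alpha)$-quantile of $\|\te^\dagger-\te\|_\infty$ given the data.

\begin{proposition}\label{prop:band}
Suppose that the flow is a measurable function of the sample and that the uniform CLT holds with a limit $W$ that is not identically zero. Then, for $\alpha\in(0,1)$,
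\[
\Pr\big\{|\te(t)-\tc(t)|\le\hat q\ \text{ for all }t\ge0\big\}\to1-\alpha.
\]
\end{proposition}

In particular, $\B(\te(\hat t),\hat q)$ covers $\tc(\hat t)$ with asymptotic probability at least $1-\alpha$ for any data-dependent time $\hat t$.

\section{Discussion}

For analytic losses satisfying \eqref{eq:N} and generic initial points, a singular Hessian is compatible with the uniform CLT exactly when it comes from redundant parameters in a regular model. No fixed number of terms in the expansion \eqref{eq:expand} can certify this, since the first obstruction may have any order.

Some cases are not settled here. When convergence is subexponential and \eqref{eq:N} fails, as may happen in noiseless problems, Example~\ref{ex:needed} shows that \eqref{eq:PL} is not necessary, and we have no replacement criterion. Our result for singular Hessians requires Lipschitz gradients near $\theta_*$. Unbounded trajectories and growing dimension are also outside our scope.

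\appendix

\section{Auxiliary Lemmas}

\begin{lemma}\label{lem:max}
Let $k_0\ge3$ be an integer. Let $g_k$, $k\ge k_0$, be measurable functions with values in a separable Hilbert space, and suppose that $\|g_k\|\le w_k$, where $w_k$ is pointwise nonincreasing in $k$. Then, with a universal constant $C$,
\[
\E\sup_{k\ge k_0}\|\G_ng_k\|\le C\sup_{k\ge k_0}\|w_k\|_{L^2}(\log k)^{1/2}.
\]
\end{lemma}

The next lemma is the classical length estimate of \L{}ojasiewicz.

\begin{lemma}\label{lem:trap}
Let $f$ be $C^1$ and satisfy $|\nabla f|^2\ge2\mu(f-\min_Bf)$ on $B=\B(\theta_*,r)$. Let $\dot\theta=-\nabla f(\theta)$, with $|\theta(0)-\theta_*|+|\nabla f(\theta(0))|/\mu<r$. Then $\theta$ stays in $B$ and converges to a critical point $\theta(\infty)$ of $f$, with $|\theta(t)-\theta(\infty)|\le re^{-\mu t}$.
\end{lemma}

\begin{lemma}\label{lem:compare}
Let $A$ be a symmetric matrix whose positive eigenvalues are all at least $2\gamma>0$, and let $Q$ be the orthogonal projection onto its positive eigenspace. Let $b$ be a vector field on a closed ball $B$ such that $\nabla b$ is $\Lambda$-Lipschitz and $|\nabla b-A|\le\gamma/4$. For $i=1,2$, let $\theta_i:[0,\infty)\to B$ and $p_i\in B$ satisfy
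\[
\dot\theta_i=-b(\theta_i)+b(p_i)+f_i,\qquad [\theta_i-p_i]_\gamma<\infty.
\]
Then $w=\theta_1-\theta_2$ satisfies
\[
[w-w(\infty)]_\gamma\le2\big|Q\{w(0)-w(\infty)\}\big|+\frac4\gamma\Big([f_1-f_2]_\gamma+\Lambda[\theta_2-p_2]_\gamma\|w\|_\infty\Big).
\]
\end{lemma}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:suff}\textup{(a)}]
Since $H$ is uniformly positive definite near $\theta_*$, there are $\lambda,C_0>0$ such that
\[
|\tc(t)-\theta_*|\le C_0e^{-\lambda t},\qquad |\Pi(t,s)|\le C_0e^{-\lambda(t-s)}\quad(t\ge s\ge0).
\]
For fixed $k_0$, we also have $\int_{k_0}^t\Pi(t,s)\dd s\to H_*^{-1}$. Indeed, the difference $Y(t)$ solves $\dot Y=-H(\tc)Y+I-H(\tc)H_*^{-1}$, whose forcing term tends to zero.

Fix $K>0$. Put $w_k=2\omega_{\theta_*,(C_0+K+1)e^{-\lambda k}}$ and $\Delta(k_0)=\sup_{k\ge k_0}\|w_k\|_{L^2}(\log k)^{1/2}$. By \eqref{eq:loglog}, $\Delta(k_0)\to0$ as $k_0\to\infty$. Consider a jointly measurable family $f_s$ with $|f_s|\le w_{\lfloor s\rfloor}$. Apply Lemma~\ref{lem:max} to $g_k=(f_{k+u})_{0\le u\le1}$, viewed as a square-integrable function of $u$. Since $\int_k^{k+1}|\G_nf_s|\dd s\le\|\G_ng_k\|$, the exponential bound on $\Pi$ gives
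\begin{equation}\label{eq:conv}
\E\sup_{t\ge k_0}\int_{k_0}^t|\Pi(t,s)|\,|\G_nf_s|\dd s\le C\Delta(k_0).
\end{equation}

\emph{The linear term.} For $t\ge k_0$,
\[
\Phi_t=\Pi(t,k_0)\Phi_{k_0}+\Big(\int_{k_0}^t\Pi(t,s)\dd s\Big)\psi_{\theta_*}+\int_{k_0}^t\Pi(t,s)(\psi_{\tc(s)}-\psi_{\theta_*})\dd s.
\]
Applying \eqref{eq:conv} to the last term yields
\[
\lim_{T\to\infty}\sup_n\E\sup_{t\ge T}\big|L_n(t)+H_*^{-1}\G_n\psi_{\theta_*}\big|\le C\Delta(k_0).
\]
As $k_0$ is arbitrary, the limit is zero. This proves \eqref{eq:tail}, so $L_n$ converges weakly and $\|L_n\|_\infty=\Op(1)$.

\emph{The remainder.} We verify \eqref{eq:rem} with $T=\infty$ by splitting the integral at $k_0$ and at $t_n=(\log n)/(2\lambda)$. The part with $s\le k_0$ tends to zero in mean by Lemma~\ref{lem:lin}(i). For $s\ge t_n$, we have $|\tc(s)-\theta_*|\le C_0n^{-1/2}$ and hence $\eta_{n,K}(\tc(s))\le2\eta_{n,K+C_0}(\theta_*)$. This part therefore tends to zero in mean as well.

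For $k_0\le s\le t_n$, we have $n^{-1/2}\le e^{-\lambda s}$, so the functions in \eqref{eq:net} satisfy $|f_{i,\tc(s)}|\le w_{\lfloor s\rfloor}$. By \eqref{eq:conv}, the supremum over $t$ of this part has mean at most $C\epsilon+CJ\Delta(k_0)$. Let $n\to\infty$, then $k_0\to\infty$, and then $\epsilon\to0$. This proves \eqref{eq:rem}, and Lemma~\ref{lem:lin}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}\textup{(b)}]
Choose $\gamma\in(0,\mu/2]$ such that every positive eigenvalue of $H_*$ is at least $2\gamma$. Shrink $B=\B(\theta_*,r)\subset\Theta$ so that $r\le1$, the Lipschitz conditions hold on $B$, and $|H-H_*|\le\gamma/4$ on $B$. By the law of large numbers, $M$ satisfies the inequality in \eqref{eq:PL} on $B$.

The class $\{\psi_\theta-\psi_{\theta'}:\theta,\theta'\in B,\ |\theta-\theta'|\le\delta\}$ has envelope $\delta\dot\psi$. Each of its coordinates has $L^2$ bracketing numbers at most $(1+C/\epsilon)^{2d}$. The bracketing maximal inequality \citep[Example~19.7 and Corollary~19.35]{vdV} bounds the expected supremum of $|\G_n|$ over this class by $C\delta\log^{1/2}(4/\delta)$ for $\delta\le2$. Summing over dyadic $\delta$ gives
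\[
\kappa_n:=\sup_{\theta\ne\theta'\in B}\frac{|\G_n(\psi_\theta-\psi_{\theta'})|}{|\theta-\theta'|^{1/2}}=\Op(1).
\]
In particular, $\sup_B|\Psi_n-\Psi|=\Op(n^{-1/2})$.

\emph{The tail of $W_n$.} Take any $t_0$ with $|\tc(t_0)-\theta_*|+|\Psi(\tc(t_0))|/\mu<r$. By Proposition~\ref{prop:finite}, the same inequality holds for $\te$ and $\Psi_n$ with high probability. Lemma~\ref{lem:trap} then applies to $\theta_1=\te(t_0+\cdot)$ and $\theta_2=\tc(t_0+\cdot)$. Their limits satisfy $\Psi_n(p_1)=0$ and $p_2=\theta_*$. They solve the equations of Lemma~\ref{lem:compare} with $b=\Psi$, $A=H_*$, $f_2=0$ and
\[
f_1=(\Psi_n-\Psi)(p_1)-(\Psi_n-\Psi)(\theta_1),\qquad |f_1(t)|\le n^{-1/2}\kappa_ne^{-\mu t/2}.
\]
Consequently, with high probability, $\|W_n\|_\infty<\infty$ and
\begin{equation}\label{eq:Wtail}
\sup_{t\ge T}|W_n(t)-W_n(T)|\le Ce^{-\gamma T}(\|W_n\|_\infty+\kappa_n)\quad\text{for all }T\ge t_0.
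\end{equation}
Fix $T\ge t_0$ with $Ce^{-\gamma T}\le1/2$. Then \eqref{eq:Wtail} gives $\|W_n\|_\infty\le2\|W_n\|_T+\kappa_n=\Op(1)$. Substituting this back into \eqref{eq:Wtail} shows that $W_n$ satisfies \eqref{eq:tail}.

\emph{The tail of $L_n$.} By \eqref{eq:Wtail} and \eqref{eq:port}, $\|\bar\Phi_{t+h}-\bar\Phi_t\|_{L^2}\le Ce^{-\gamma t}$ for $t\ge t_0$ and $h>0$. In particular, $\bar\Phi_t$ is bounded in $L^2$. By \eqref{eq:Phi}, so is $\partial_t\bar\Phi_t$. Using \eqref{eq:Phi} again, we see that $t\mapsto\partial_t\bar\Phi_t$ is Lipschitz in $L^2$ on $[t_0,\infty)$. Therefore
\[
\|\partial_t\bar\Phi_t\|_{L^2}\le Ce^{-\gamma t}/h+Ch.
\]
Taking $h=e^{-\gamma t/2}$ gives
\[
\E\sup_{t\ge T}|L_n(t)-L_n(T)|\le\int_T^\infty\|\partial_t\bar\Phi_t\|_{L^2}\dd t\le Ce^{-\gamma T/2}.
\]
Thus $L_n$ also satisfies \eqref{eq:tail}, and the uniform CLT follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
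Theorem~\ref{thm:suff}(b) gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is immediate. Whenever $m_\theta=\ell_{\phi(\theta)}$ for an analytic submersion $\phi$, the point $\beta_*=\phi(\theta_*)$ is critical for $P\ell$. The chain rule then gives
\begin{equation}\label{eq:inertia}
\nu_+(H_*)=\nu_+\big(\nabla^2P\ell_{\beta}\big|_{\beta=\beta_*}\big).
\end{equation}

\emph{Step 1: \textup{(v)}$\Rightarrow$\textup{(iv)}.} Put $k=\nu_+(H_*)$. The coordinates of $\psi_{\theta_*}$ span a $k$-dimensional subspace of $L^2(P)$. Let $u=(u_1,\dots,u_k)^\top$ be a basis of it, and set $\phi(\theta)=P(um_\theta)$. The Jacobian $P(u\psi_\theta^\top)$ has rank $k$ at $\theta_*$, and hence nearby. Its kernel contains $\ker\mathcal I(\theta)=\{v:v^\top\psi_\theta=0\text{ a.s.}\}$. Both spaces have dimension $d-k$, so they coincide.

The map $\theta\mapsto m_\theta\in L^2(P)$ therefore has zero derivative along the fibers of $\phi$. If $\varsigma$ is a local analytic section of $\phi$ through $\theta_*$, then $m_\theta=m_{\varsigma(\phi(\theta))}$ almost surely for each $\theta$ near $\theta_*$. By continuity, one null set serves for all such $\theta$. Put $\ell_\beta=m_{\varsigma(\beta)}$ and use \eqref{eq:inertia}.

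\emph{Step 2: \textup{(iv)}$\Rightarrow$\textup{(iii)}.} Composition with a local section shows that $P_n\ell\to P\ell$ in probability in $C^2$ near $\beta_*$. With high probability, $P_n\ell$ is therefore $c$-strongly convex on a fixed ball. For $\beta,\beta'$ in that ball, $2c(P_n\ell_\beta-P_n\ell_{\beta'})\le|\nabla P_n\ell_\beta|^2$. Since $\phi$ is a submersion, $|\nabla P_n\ell_\beta|\le C|\Psi_n(\theta)|$ at $\beta=\phi(\theta)$ for $\theta$ near $\theta_*$. This gives \eqref{eq:PL}.

\emph{Step 3: exponentially convergent flows.} Use the chart from Proposition~\ref{prop:generic}. With high probability, $\|M_n-M\|_{\HH}<\epsilon$, and we put $V_n=V(M_n-M,\cdot)$ and $\xi_n=\xi(M_n-M,\cdot)$. On $U_p$,
\begin{equation}\label{eq:profile}
0\le2\lambda\{M_n(x,y)-V_n(y)\}\le|\partial_xM_n(x,y)|^2,\qquad |\nabla V_n(y)|\le C|\Psi_n(x,y)|.
\end{equation}
The first bound follows from strong convexity in $x$. For the second, note that $\Psi_n(\xi_n(y),y)=(0,\nabla V_n(y))$, that $\Psi_n$ is $C$-Lipschitz, and that $\lambda|x-\xi_n(y)|\le|\partial_xM_n(x,y)|$.

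If $j=\infty$, then $V_n$ is constant, and \eqref{eq:profile} gives \eqref{eq:PL}.

If $j<\infty$, choose $f_0\in\HH_0$ with $D_j(f_0,y_*)\ne0$. Choose $\delta>0$ such that $\B(\theta_*,\delta)\subset U_p$ and $|D_j(f,y)|\ge c$ whenever $\|f-f_0\|_{\HH}<\delta$ and $|y-y_*|\le\delta$. Let
\[
\Omega_n=\big\{\|n^{1/2}(M_n-M)-f_0\|_{\HH}<\delta\big\}.
\]
Since $f_0$ lies in the support of the Gaussian limit, $\liminf_n\Pr(\Omega_n)>0$. For large $n$, \eqref{eq:expand} and \eqref{eq:profile} give
\begin{equation}\label{eq:slope}
\inf_{\B(\theta_*,\delta)}|\Psi_n|\ge cn^{-j/2}\quad\text{on }\Omega_n.
\end{equation}
On this event, $\te$ cannot eventually remain in $\B(\theta_*,\delta)$. Otherwise $M_n(\te(t))$ would tend to $-\infty$, although $M_n$ is bounded on that ball. Hence $\|\te-\tc\|_\infty\ge\delta$ on $\Omega_n$. Uniform consistency therefore forces $j=\infty$, and thus (iii). This proves the first assertion of the theorem.

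\emph{Step 4: under \eqref{eq:N}, \textup{(ii)}$\Rightarrow$\textup{(v)}.} By \eqref{eq:port} with $s=0$, statement (ii) implies $\sup_t\|\bar\Phi_t\|_{L^2}<\infty$. Proposition~\ref{prop:exp} gives exponential convergence, and Step~3 gives a chart with $j=\infty$ and $k=\nu_+(H_*)$. Expanding \eqref{eq:N} to second order yields
\begin{equation}\label{eq:info}
\mathcal I(\theta_*)\succeq cH_*.
\end{equation}
Suppose that $v\in\R^k$ satisfies $v^\top\partial_xf(\theta_*)=0$ for all $f\in\HH_0$. Then $v^\top\partial_xm_{\theta_*}=0$ almost surely. By \eqref{eq:info}, $v^\top\partial_x^2M(\theta_*)v\le0$, so $v=0$. We can therefore choose $f_1,\dots,f_k\in\HH_0$ whose $x$-gradients at $\theta_*$ form the standard basis. Put
\[
f_\beta=\sum_{i=1}^k\beta_if_i,\qquad \Xi(\beta,y)=(\xi(f_\beta,y),y).
\]
At $(0,y_*)$, the derivative of $\xi(f_\beta,y)$ in $\beta$ is $-\{\partial_x^2M(\theta_*)\}^{-1}$. Hence $\Xi$ is an analytic diffeomorphism from a neighborhood of $(0,y_*)$ onto a neighborhood of $\theta_*$.

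Because $j=\infty$, the profile $V(f,y)$ does not depend on $y$ for small $f\in\HH_0$. For $g\in\HH_0$, the first-order condition defining $\xi$ gives
\[
g(\Xi(\beta,y))=\partial_sV(f_\beta+sg,y)\big|_{s=0}.
\]
So $g\circ\Xi$ does not depend on $y$. Neither does $M(\Xi(\beta,y))=V(f_\beta,y)-f_\beta(\Xi(\beta,y))$. Since $m_\cdot(z)\in M+\HH_0$ for almost every $z$, the loss factors through the $\beta$ component of $\Xi^{-1}$. It follows that $\operatorname{rank}\mathcal I(\theta)\le k$ near $\theta_*$. By \eqref{eq:info} and continuity, the rank is also at least $k$ near $\theta_*$. This proves (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}]
We keep the notation of Step~3 above, which shows that $j<\infty$.

\emph{The case $j=1$.} Since $D_0\equiv0$, the graph $\{(\xi(0,y),y)\}$ consists of critical points of $M$. Its tangent vectors at $\theta_*$ thus lie in $\ker H_*$. We have $D_1(f,y)=\nabla_y\{f(\xi(0,y),y)\}$, and $D_1(\cdot,y_*)\not\equiv0$ on $\HH_0$. Hence some $v\in\ker H_*$ has $v^\top\bar\psi_{\theta_*}\ne0$ in $L^2$. If $W_n(\cdot\wedge T_n)$ had a tight limit, then $\bar\Phi_t$ would be bounded in $L^2$ by \eqref{eq:port}. But \eqref{eq:Phi} would then give $\partial_t(v^\top\bar\Phi_t)\to v^\top\bar\psi_{\theta_*}\ne0$ in $L^2$, contradicting boundedness.

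\emph{Sufficiency for $j\ge2$.} Put $\tilde M_n(x,y)=M_n(x,y)-V_n(y)$. By \eqref{eq:expand},
\[
v_n:=\|\nabla V_n\|_{C^2(\mathcal Y)}=\Op(n^{-j/2}),\qquad \|\nabla\tilde M_n-\Psi\|_{C^2(U_p)}=\Op(n^{-1/2}).
\]
By \eqref{eq:profile}, with high probability $0\le2\lambda\tilde M_n\le|\nabla\tilde M_n|^2$ on $U_p$. Choose $\gamma$ as in the proof of Theorem~\ref{thm:suff}(b), with $\mu=\lambda$. Take $B=\B(\theta_*,r)\subset U_p$ with $r\le1$ and $|H-H_*|\le\gamma/8$ on $B$. Then take $B'=\B(\theta_*,r')$ with $r'+\sup_{B'}|\Psi|/\lambda<r$. Finally, choose $t_0$ such that $|\tc(t)-\theta_*|\le r'/2$ for $t\ge t_0$.

Let $\varphi_t$ be the gradient flow map of $\tilde M_n$. With high probability, Lemma~\ref{lem:trap} applies to all its trajectories from $B'$. Lemma~\ref{lem:compare} applies to any two of them, with $b=\nabla\tilde M_n$, $f_1=f_2=0$ and deterministic constants. Their difference $w$ therefore satisfies $\sup_{t\ge T}|w(t)-w(T)|\le Ce^{-\gamma T}\|w\|_\infty$. For a fixed large $T$, this and Gr\"onwall's inequality give $\|w\|_\infty\le2\|w\|_T\le C|w(0)|$. Thus
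\begin{equation}\label{eq:lipflow}
\sup_{t\ge0}|\nabla\varphi_t|\le C\quad\text{in the interior of }B'.
\end{equation}

Let $\tilde\theta=\te$ on $[0,t_0]$, and let $\tilde\theta(t)=\varphi_{t-t_0}(\te(t_0))$ afterwards. For fixed $T$, Gr\"onwall's inequality gives $\|\tilde\theta-\te\|_T=\Op(n^{-j/2})=\op(n^{-1/2})$. So $\tilde\theta$ has the same expansion as $\te$ on finite horizons. After $t_0$, it follows a function that satisfies the inequality in \eqref{eq:PL} and whose gradient is within $\Op(n^{-1/2})$ of $\Psi$ in the H\"older norm of exponent $1/2$. These are the only properties of $\te$ used in the proof of Theorem~\ref{thm:suff}(b). That proof therefore shows that $L_n$ satisfies \eqref{eq:tail} and that
\begin{equation}\label{eq:tilde}
\|n^{1/2}(\tilde\theta-\tc)-L_n\|_\infty=\op(1).
\end{equation}
As long as $\te$ remains in the interior of $B'$ after $t_0$, differentiating $\varphi_{t-s}(\te(s))$ in $s$ gives Alekseev's formula
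\[
\te(t)-\tilde\theta(t)=\int_{t_0}^t\nabla\varphi_{t-s}(\te(s))\,(\nabla\tilde M_n-\Psi_n)(\te(s))\dd s.
\]
By \eqref{eq:lipflow}, the right side has norm at most $Ctv_n$. Let $S_n=o(n^{j/2})$. By \eqref{eq:tilde} and continuity, with high probability $\te$ remains in $B'$ on $[t_0,S_n]$, and
\begin{equation}\label{eq:drift}
\|W_n-L_n\|_{S_n}=\Op\big(S_nn^{-(j-1)/2}\big)+\op(1).
\end{equation}
Together with \eqref{eq:tail}, this proves sufficiency.

\emph{Necessity for $j\ge2$.} Suppose that $W_n(\cdot\wedge T_n)$ has a tight limit, but that along a subsequence $T_n\ge2\tau_n$, where $\tau_n=an^{(j-1)/2}$ and $a>0$. By Proposition~\ref{prop:finite}, this limit has the same finite-dimensional distributions as the tight limit of $L_n$, and hence the same law. Its paths therefore converge at infinity, so $W_n(2\tau_n)-W_n(\tau_n)=\op(1)$. Since $\tc$ converges exponentially,
\begin{equation}\label{eq:still}
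|\te(2\tau_n)-\te(\tau_n)|=\op(n^{-1/2}).
\end{equation}
Take $S_n=2\tau_n$ above. With high probability, $\te$ stays in $B'$ on $[t_0,2\tau_n]$, and by \eqref{eq:drift} it stays in $\B(\theta_*,\delta)$ on $[\tau_n,2\tau_n]$. On the first interval,
\[
\frac{\mathrm d}{\mathrm dt}\tilde M_n(\te)\le-|\nabla\tilde M_n(\te)|^2+v_n|\nabla\tilde M_n(\te)|\le-\lambda\tilde M_n(\te)+\frac{v_n^2}2.
\]
Hence $\tilde M_n(\te(\tau_n))=\Op(n^{-j})$. Using $\tilde M_n\ge0$, \eqref{eq:still} and $j\ge2$, we obtain
\[
M_n(\te(\tau_n))-M_n(\te(2\tau_n))\le\tilde M_n(\te(\tau_n))+Cv_n|\te(2\tau_n)-\te(\tau_n)|=\op\big(n^{-(j+1)/2}\big).
\]
The left side equals $\int_{\tau_n}^{2\tau_n}|\Psi_n(\te)|^2\dd t$. By \eqref{eq:slope}, it is at least $c\tau_nn^{-j}=can^{-(j+1)/2}$ with probability bounded away from zero. This is a contradiction.
\end{proof}

\section{Proofs of Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:verify}]
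(i) We may assume $\delta\le\operatorname{diam}\Theta$ and work in one large ball. Adding $\rho|\theta|^2/2$ changes $\omega_{\theta,\delta}$ by at most $|\rho|\delta$, so we may also assume that the loss is convex there. The function $f(h)=m_{\theta+h}-m_\theta-\psi_\theta^\top h$ is convex and nonnegative, with subgradient $\psi_{\theta+h}-\psi_\theta$ at $h$. Let $e_1,\dots,e_d$ be the standard basis. The ball $\B(0,2\delta)$ lies in the convex hull of the points $\pm h_i$, where $h_i=2d^{1/2}\delta e_i$. The subgradient inequality therefore gives
\[
\delta\,\omega_{\theta,\delta}\le\sup_{|h|\le2\delta}f(h)\le\sum_{i=1}^d\{f(h_i)+f(-h_i)\}=\sum_{i=1}^d(m_{\theta+h_i}+m_{\theta-h_i}-2m_\theta).
\]
The expectation of the right side is at most $C\delta^2$, because $M$ is $C^2$.

(ii) Since $\omega_{\theta,\delta}\le2F$, we have $\omega_{\theta,\delta}^2\le\delta^{-1/2}\omega_{\theta,\delta}+4F^2\1\{2F>\delta^{-1/2}\}$. Now use \eqref{eq:huber}.
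\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The path $s\mapsto\psi_{\tc(s)}(Z_1)$ is a square-integrable random element of the Hilbert space $L^2([0,T];\R^d)$, so it satisfies the central limit theorem. The linear map $g\mapsto\int_0^\cdot\Pi(\cdot,s)g(s)\dd s$ is bounded from this space into $C([0,T];\R^d)$. This gives the convergence of $L_n$. Lemma~\ref{lem:lin}(i) and Fubini's theorem give \eqref{eq:rem}, so Lemma~\ref{lem:lin}(ii) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Choose integers $N_1<N_2<\cdots$ with $g(e^{2N_i^2})\le4^{-i}\log N_i$. Let $N$ equal $N_i$ with probability $2^ie^{-2N_i^2}/\log N_i$, and zero with the remaining probability. Put $a=e^{N^2}$ and $\delta=e^{-2N}$. Then
\begin{equation}\label{eq:layers}
\E\{a^2g(a^2)\}<\infty,\qquad \E(a^2\1\{N\ge N_i\})\ge2^i/\log N_i.
\end{equation}
An observation consists of $N$ and an independent sequence of Rademacher signs $\varepsilon_k$. Let $\chi$ be smooth and compactly supported in $(0,1)$, with integral one. Let $b$ be smooth and supported in $[-1,1]$, with $b(0)=0$ and $b'(0)=1$. Put $h(x)=\sum_{k=1}^N\varepsilon_k\chi(\log(1/x)-k)$ for $x>0$, and $h(x)=0$ otherwise. Its derivatives satisfy $|h^{(r)}|\le C_r\delta^{-r/2}$. For a small constant $c_0>0$, define
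\[
m_{(x,y)}=\tfrac12(x^2+y^2)+a\Big\{\tfrac12x^2+(\delta^2+y^2)^{1/2}+c_0\delta\,h(x)\,b(y/\delta)\Big\}.
\]

Multiply the Hessian of the expression in braces on both sides by $\operatorname{diag}(1,\delta^{1/2})$. With $u=y/\delta$, the result is $\operatorname{diag}(1,(1+u^2)^{-3/2})$ plus a matrix of norm at most $Cc_0\1\{|u|\le1\}$. Hence the loss is $1$-strongly convex when $c_0$ is small. On bounded sets, its gradient is bounded by $Ca$, and its derivatives of order $r$ are bounded by $C_ra\delta^{-r}\le C_r'a^2$. Thus $M$ is $C^\infty$, \eqref{eq:huber} holds, and $P\{F^2g(F)\}<\infty$ by \eqref{eq:layers}.

The term containing $h$ has mean zero. Starting from $\theta_0=(1,0)$, we therefore have $\tc(t)=(e^{-\kappa t},0)$ and $H(\tc(t))=\operatorname{diag}(\kappa,\kappa')$, where $\kappa=1+\E a$ and $\kappa'=1+\E(a/\delta)$. For a path $w=(w_1,w_2)$, put
\[
R_k(w)=w_2\Big(\frac{k+1}\kappa\Big)-w_2\Big(\frac k\kappa\Big)+\kappa'\int_{k/\kappa}^{(k+1)/\kappa}w_2(t)\dd t.
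\]
Then $|R_k(w)|\le C\|w\|_\infty$, and \eqref{eq:Phi} gives $R_k(\Phi)=(c_0/\kappa)a\varepsilon_k\1\{N\ge k\}$. By Proposition~\ref{prop:finite} and \eqref{eq:layers}, the variables $R_k(W_n)$, $1\le k\le N_i$, converge jointly to independent centered normal variables with variances at least $c2^i/\log N_i$. The maximum of $N_i$ independent standard normal variables exceeds $(\log N_i)^{1/2}$ with probability tending to one as $i\to\infty$. Hence $\liminf_n\Pr(\|W_n\|_\infty>c2^{i/2})\to1$ as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
For each $k$, cover $\mathcal C_k$ by countably many charts $U_p$ with $p\in\mathcal C_k$. In a chart of finite order $j$, call $y$ \emph{exceptional} if $D_j(\cdot,y)\equiv0$ on $\HH_0$. The exceptional values lie in the zero set of a nonzero analytic function on $\mathcal Y$, so they form a Lebesgue null set. Every critical point in the chart has the form $(\xi(0,y),y)$. Let $\mathcal E_k$ consist of the points of $\mathcal C_k$ that have an exceptional $y$ coordinate in one of these charts. Then $\mathcal E_d$ is empty, and $\mathcal E_k$ has zero $(d-k)$-dimensional Hausdorff measure for $k<d$. In a chart of order zero, every critical point is exceptional, since $D_0(f,y)=\partial_yM(\xi(0,y),y)$. It therefore suffices to show that the initial points whose trajectories converge exponentially to a point of $\mathcal E_k$ form a null set.

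Fix a rational $\gamma>0$. Consider the points $p\in\mathcal E_k$ at which all positive eigenvalues of $H(p)$ are at least $2\gamma$. Each is the center of a closed ball $B$ on which $|H-H(p)|\le\gamma/4$ and $H$ is $\Lambda$-Lipschitz for some $\Lambda>0$. The interiors of countably many such balls cover these points. For one of these balls, let $\mathcal A$ be the set of initial points of trajectories $\theta$ that stay in $B$, have a limit in $\mathcal E_k$, and satisfy $[\theta-\theta(\infty)]_\gamma\le\gamma/(8\Lambda)$.

Let $w$ be the difference of two such trajectories. Lemma~\ref{lem:compare}, with $b=\Psi$ and $A=H(p)$, gives $\|w\|_\infty\le3|w(\infty)|+2|Qw(0)|+\|w\|_\infty/2$. Hence
\[
|w(0)|\le6|w(\infty)|+4|Qw(0)|.
\]
So on $\mathcal A$, the point $\theta(0)$ is a Lipschitz function of the pair $(\theta(\infty),Q\theta(0))\in\mathcal E_k\times\R^k$. This product has zero $d$-dimensional Hausdorff measure. Indeed, the product of a set of diameter at most $r\le1$ with a unit cube in $\R^k$ is covered by $O(r^{-k})$ sets of diameter $O(r)$. Thus $\mathcal A$ is null.

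A trajectory that converges exponentially to a point of $\mathcal E_k$ lies in one of these countably many sets $\mathcal A$ at all large integer times, as one sees by taking $\gamma$ small enough. The flow maps are diffeomorphisms between open sets, so preimages of null sets are null. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
We may assume that the trajectory is not constant, so that $v=\dot\theta^\circ$ never vanishes. Write $H$ for $H(\tc(t))$, and put
\[
r=|v|,\qquad u=v/r,\qquad q=u^\top Hu,\qquad E(t)=M(\tc(t))-M(\theta_*)=\int_t^\infty r^2.
\]
The trajectory has finite length, so $\int_0^\infty r<\infty$. From $\dot v=-Hv$ we get $\dot r=-qr$ and $\dot u=qu-Hu$. Since $|\dot H|\le Cr$, it follows that
\begin{equation}\label{eq:quot}
|\dot v|^2=r^2(q^2+|\dot u|^2),\qquad \dot q=-2|\dot u|^2+u^\top\dot Hu\le-2|\dot u|^2+Cr.
\end{equation}
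As $q$ is bounded, $\int_0^\infty|\dot u|^2<\infty$.

By \eqref{eq:Phi} and the symmetry of $H$,
\[
\partial_t(v^\top\bar\Phi_t)=2\dot v^\top\bar\Phi_t+\partial_t\bar m_{\tc(t)}.
\]
Integrate over $[t,\infty)$ and take $L^2$ norms. Since $\bar\Phi$ is bounded in $L^2$ and $r(t)\le\int_t^\infty|\dot v|$, we obtain $\|\bar m_{\tc(t)}-\bar m_{\theta_*}\|_{L^2}\le C\int_t^\infty|\dot v|$. Condition \eqref{eq:N} now gives
\begin{equation}\label{eq:acc}
cE(t)^{1/2}\le\int_t^\infty|\dot v|\quad\text{for large }t.
\end{equation}

We next show that $q(t)>0$ for large $t$. By \eqref{eq:loj},
\[
I(t):=\int_t^\infty r^{3/2}=\int_t^\infty(-\dot E)\,r^{-1/2}\le CE(t)^{1-\alpha/2}=o\big(E(t)^{1/2}\big).
\]
By \eqref{eq:quot},
\[
\frac{\mathrm d}{\mathrm dt}(qr^{1/2})=r^{1/2}\big(\dot q-\tfrac12q^2\big)\le-\tfrac12r^{-3/2}|\dot v|^2+Cr^{3/2},
\]
and $qr^{1/2}\to0$. If $q(t)\le0$, integration over $[t,\infty)$ gives $\int_t^\infty r^{-3/2}|\dot v|^2\le CI(t)$. The Cauchy--Schwarz inequality then gives $\int_t^\infty|\dot v|\le CI(t)$, which contradicts \eqref{eq:acc} for large $t$.

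Thus, for large $t$, we have $|\dot v|\le-\dot r+r|\dot u|$, and so
\[
\int_t^\infty|\dot v|\le r(t)+E(t)^{1/2}\Big(\int_t^\infty|\dot u|^2\Big)^{1/2}=r(t)+o\big(E(t)^{1/2}\big).
\]
With \eqref{eq:acc}, this shows that $r\ge cE^{1/2}$ eventually. Hence $E$ decays exponentially, and so does $|\tc(t)-\theta_*|\le\int_t^\infty(-\dot E)/r\le CE(t)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
Let $\varepsilon_i=1$ if $Z_i$ is retained, and $\varepsilon_i=-1$ otherwise. Given these signs, the retained observations are an independent sample from $P$, of size $(1/2+\op(1))n$. Applying the uniform CLT to this sample gives, in the supremum norm,
\[
n^{1/2}(\te^\dagger-\tc)=-n^{-1/2}\sum_{i=1}^n(1+\varepsilon_i)\bar\Phi_\cdot(Z_i)+\op(1).
\]
Subtracting the expansion of $W_n$ gives $n^{1/2}(\te^\dagger-\te)=-n^{-1/2}\sum_i\varepsilon_i\bar\Phi_\cdot(Z_i)+\op(1)$. The coordinates of the functions $\Phi_t$ form a Donsker class. By the conditional multiplier central limit theorem \citep[Theorem~2.9.6]{vVW}, the conditional law of this process converges in probability to the law of $W$. The norm of a nonzero tight centered Gaussian element has a continuous distribution function. The coverage statement follows as in \citet[Lemma~23.3]{vdV}.
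\end{proof}

\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
(i) Let $\{h_i\}$ be a finite $\epsilon$-net in $\B(0,K)$. Put $\theta_i=\theta+n^{-1/2}h_i$ and $\omega_i=\omega_{\theta_i,\epsilon n^{-1/2}}$. If $|h-h_i|\le\epsilon$, then by \eqref{eq:huber},
\[
|\G_n(\psi_{\theta+n^{-1/2}h}-\psi_{\theta_i})|\le n^{1/2}(P_n+P)\omega_i\le|\G_n\omega_i|+2C\epsilon.
\]
This gives \eqref{eq:net}, with the functions $\psi_{\theta_i}-\psi_\theta$ and $\omega_i$. By Proposition~\ref{prop:verify}(ii), their $L^2$ norms tend to zero uniformly in $\theta\in\Gamma$. The last assertion follows because $\E|\G_nf|\le\|f\|_{L^2}$ and $\epsilon$ is arbitrary.

(ii) By uniform continuity of $H$ near $\Gamma$, there are numbers $\epsilon_n\to0$ such that, for $\theta\in\Gamma$ and $|h|\le K$,
\[
\big|n^{1/2}\{\Psi_n(\theta+n^{-1/2}h)-\Psi(\theta)\}-H(\theta)h-\G_n\psi_\theta\big|\le\eta_{n,K}(\theta)+\epsilon_n.
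\]
For $|h|<K$, this bound remains true when the value of $\Psi_n$ is replaced by any element of the set in \eqref{eq:flow}. This is because closed balls are convex and $H(\theta)h$ is continuous in $h$. Let $\tau$ be the first time at which $|W_n|=K$. Variation of constants gives, for finite $t\le\tau$,
\[
|W_n(t)-L_n(t)|\le\int_0^t|\Pi(t,s)|\{\eta_{n,K}(\tc(s))+\epsilon_n\}\dd s.
\]
The supremum $\varrho_n$ of the right side over $t<T$ is $\op(1)$. On the event where $\|L_n\|_T\le K-1$ and $\varrho_n<1$, we cannot have $\tau<T$. Hence $\|W_n-L_n\|_T\le\varrho_n$ on this event. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chart}]
The map $(f,x,y)\mapsto\partial_x(M+f)(x,y)$ is holomorphic near the origin when $f$ ranges over the complexification of $\HH$. It vanishes at the origin, where its derivative in $x$ is positive definite. The holomorphic implicit function theorem gives a locally unique holomorphic zero $x=\xi(f,y)$, which is real for real arguments. Choose $\mathcal X$ small, and then $\mathcal Y$ and $\epsilon$ smaller still, so that $\partial_x^2(M+f)\succeq\lambda I$ and $\xi(f,y)\in\mathcal X$. By strong convexity, this zero is the unique minimizer. After shrinking $\mathcal Y$ and $\epsilon$ once more, $V$ is bounded and holomorphic on the product of the complex $\epsilon$-ball and a complex neighborhood of $\overline{\mathcal Y}$. Cauchy's estimates in $y$ and in the scalar $s$, applied to $V(sf,y)$, give \eqref{eq:expand}.
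\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $\Delta$ be the supremum on the right side. For $r\ge0$, put $k_r=k_0^{2^r}$, $\sigma_r=\|w_{k_r}\|_{L^2}$ and $Y_r=\max_{k_r\le k<k_{r+1}}\|\G_ng_k\|$. Then $\sigma_r^2\le\Delta^2/\log k_r\le2^{-r}\Delta^2$.

The Khintchine--Kahane inequality \citep{LT} bounds the $L^p$ norm of a Rademacher sum $\sum_i\varepsilon_ix_i$ in a Hilbert space by $C(p\sum_i\|x_i\|^2)^{1/2}$, for $p\ge2$. Symmetrize, and apply it given the data with $p=\log k_{r+1}=2\log k_r$. This yields
\[
\E Y_r\le Ck_{r+1}^{1/p}\,p^{1/2}\,\E(P_nw_{k_r}^2)^{1/2}\le C\Delta.
\]
Replacing $Z_i$ by an independent copy $Z_i'$ changes $Y_r$ by at most $n^{-1/2}\{w_{k_r}(Z_i)+w_{k_r}(Z_i')\}$. By the Efron--Stein inequality, $\Var Y_r\le2\sigma_r^2$. Therefore
\[
\E\sup_rY_r\le\sup_r\E Y_r+\Big(\sum_r\Var Y_r\Big)^{1/2}\le C\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
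Put $E=f(\theta)-\min_Bf$. While $\theta$ is in the interior of $B$, we have $\dot E=-|\dot\theta|^2\le-2\mu E$. If $E$ reaches zero, the trajectory stops. Until then, $-\frac{\mathrm d}{\mathrm dt}E^{1/2}\ge(\mu/2)^{1/2}|\dot\theta|$. The length travelled after time $t$ and before reaching the boundary is therefore at most $\{2E(t)/\mu\}^{1/2}\le e^{-\mu t}|\nabla f(\theta(0))|/\mu$. Taking $t=0$ shows that the boundary is never reached. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Put $x_i=\theta_i-p_i$ and $A_i=\int_0^1\nabla b(p_i+sx_i)\dd s$. Then $|A_1-A|\le\gamma/4$ and $|A_1-A_2|\le\Lambda\|w\|_\infty$. The function $y=x_1-x_2=w-w(\infty)$ solves $\dot y=-Ay+g$, where
\[
g=(A-A_1)y-(A_1-A_2)x_2+f_1-f_2.
\]
Hence $[g]_\gamma\le(\gamma/4)[y]_\gamma+\Lambda[x_2]_\gamma\|w\|_\infty+[f_1-f_2]_\gamma$, and we may assume that this is finite. We integrate the component $Qy$ forward in time. Since $y(t)\to0$ and $A\preceq0$ on the range of $I-Q$, we can integrate the other component backward from infinity:
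\[
y(t)=e^{-tA}Qy(0)+\int_0^te^{-(t-s)A}Qg(s)\dd s-\int_t^\infty e^{(s-t)A}(I-Q)g(s)\dd s.
\]
For $s\ge0$, we have $|e^{-sA}Q|\le e^{-2\gamma s}$ and $|e^{sA}(I-Q)|\le1$. Thus $[y]_\gamma\le|Qy(0)|+2[g]_\gamma/\gamma$. Substitute the bound on $[g]_\gamma$ and move the finite term $[y]_\gamma/2$ to the left side.
\end{proof}

\end{document}
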